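\documentclass[leqno,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sW}{\mathscr{W}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{{\mathfrak{s}}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\newcommand{\step}[2]{\medskip\noindent\textbf{Step #1.} \textit{#2}\par\smallskip}
\DeclareMathOperator{\sign}{sign}

\title{Harmonic $\Z_2$ spinors from monopoles of fixed norm}
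\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short, self-contained proof of Doan and Walpuski's theorem that
singular harmonic $\Z_2$ spinors on $3$--manifolds are detected by a non-zero
cohomology class. Their hypotheses that $b_1>1$ and that the loop of parameters
is generic turn out to be unnecessary. The proof counts solutions of the
Seiberg--Witten equation with two spinors whose $L^2$ norm is large and fixed.
\end{abstract}

\section{Introduction}

Two-valued solutions of the Dirac equation entered gauge theory through the work
of Taubes \cite{Tau13,Tau14}. They describe what is left, after rescaling, of a
divergent sequence of flat $\mathrm{PSL}_2(\C)$--connections, or of
Seiberg--Witten monopoles with two spinors \cite{HW15}.

Throughout, $M$ is a closed, connected, oriented $3$--manifold and $E\to M$ is a
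rank two vector bundle with structure group $\mathrm{SU}(2)$. Let $\sP$ be the
convex set of pairs $p=(g,B)$ of a Riemannian metric and an $\mathrm{SU}(2)$
connection on $E$, with the $C^\infty$ topology. A spin structure $\fs$ with
spinor bundle $S_\fs$ gives a Euclidean bundle
$V_\fs=\operatorname{Re}(S_\fs\otimes E)$ of rank four, with Dirac operator
$D^\fs_p$.

\begin{definition}
A \textbf{harmonic $\Z_2$ spinor} for $p$ consists of a closed set
$Z\subsetneq M$, a Euclidean line bundle $\fl$ over $M\setminus Z$, and a section
$\Phi$ of $V_\fs\otimes\fl$ over $M\setminus Z$, such that $D^\fs_p\Phi=0$,
$\nabla\Phi\in L^2$, and $|\Phi|$ extends to a H\"older continuous function on $M$
with zero set $Z$. It is \textbf{singular} if $\fl$ has no extension to $M$.
\end{definition}

Any two spin structures differ by a Euclidean line bundle over $M$, so the
existence of a singular harmonic $\Z_2$ spinor depends only on $p$. Doan and
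Walpuski \cite{DW21} discovered that it can be forced by the behavior of ordinary
harmonic spinors.

\begin{definition}
Set $\sW^\fs=\{p\in\sP:\ker D^\fs_p\neq0\}$. Let $\sW^\fs_{1,\varnothing}$ be the
subset on which $\ker D^\fs_p$ is spanned by one nowhere vanishing section, and
set $\sW_b=\bigcup_\fs\big(\sW^\fs\setminus\sW^\fs_{1,\varnothing}\big)$.
\end{definition}

The set $\sW_b$ is closed, and in its complement each wall $\sW^\fs$ is a closed
hypersurface with a natural coorientation; see Section~\ref{Sec_Wall}. The sum of
the intersection numbers with these walls is a class
$\omega\in H^1(\sP\setminus\sW_b,\Z)$. Both $\sW_b$ and $\omega$ are those of
\cite{DW21}.

\begin{theorem}\label{Thm_Main}
For every closed, connected, oriented $3$--manifold $M$ the following hold.
\begin{enumerate}
\item[(1)] If $(p_t)_{t\in S^1}$ is a continuous loop in $\sP\setminus\sW_b$ with
$\omega([p_t])\neq0$, then some $p_t$ admits a singular harmonic $\Z_2$ spinor.
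\item[(2)] There is a loop in $\sP\setminus\sW_b$ on which $\omega$ takes the
value $\pm2$.
\end{enumerate}
In particular, some $p\in\sP$ admits a singular harmonic $\Z_2$ spinor.
\end{theorem}

\begin{remark}
For $b_1(M)>1$ and generic loops this is the main theorem of \cite{DW21}. He and
Parker \cite{HP24} have since constructed examples on every $M$, by gluing and
Nash--Moser theory. Their examples have smooth branching sets, and such spinors,
when non-degenerate, occur in codimension one; see \cite{HPW26} and the references
there. These results do not address assertion (1).
\end{remark}

The proof in \cite{DW21} counts the solutions of a perturbed Seiberg--Witten
equation with two spinors for one parameter at a time. The count jumps at the
walls because solutions escape to infinity. To compute the jump one needs the
compactness theorem of \cite{HW15}, higher order estimates, a Kuranishi model at
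infinity \cite{DW20} expanded to fourth order, several transversality theorems,
and a comparison of determinant lines. The hypothesis $b_1>1$ serves to exclude
reducible solutions.

We instead fix the $L^2$ norm $R$ of the spinor and treat the parameter as an
unknown. Then no solution is reducible and none escapes. Over a disc bounding the
loop the solutions form a compact one-dimensional cobordism, so their signed count
over the loop is zero. Suppose that the loop admits no singular harmonic $\Z_2$
spinor and that $R$ is large. The main observation (Theorem~\ref{Thm_Real}) is
that the solutions of the unperturbed equation over the loop are then
\emph{exactly} the ordinary harmonic spinors, with flat connections. Nothing has
to be glued, and the linearization at these explicit solutions shows that the
count is $-\omega([p_t])$.

The only substantial analysis is one pointwise estimate, proved in
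Section~\ref{Sec_Estimate}. No result of \cite{DW21}, \cite{DW20}, or \cite{HW15}
is assumed. We use linear elliptic theory, slices for the gauge action, Sard's
theorem in finite dimensions, the Leray--Schauder sign of a linear map, and one
instance of the index theorem.

\begin{remark}
Several ideas are borrowed. The use of the Seiberg--Witten equation, the
deformation of the operator $L_2$ in Section~\ref{Sec_Count}, and the model spinor
and index computation in Section~\ref{Sec_Existence} come from \cite{DW21}.
Proposition~\ref{Prop_Frequency} is due to Haydys and Walpuski \cite{HW15}, who
adapted Taubes' version \cite{Tau13} of Almgren's frequency function. Combining
monotonicity with a Bochner inequality is the method of Schoen \cite{Sch84} and
Chen--Struwe \cite{CS89} for harmonic maps. The closest precedent for
Theorem~\ref{Thm_Real} is Parker's theorem \cite{Par23} that certain components of
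large monopoles decay exponentially away from $Z$.
\end{remark}

\paragraph{Notation}
Fix a spin structure $\fs_0$ and write $V=V_{\fs_0}$ and $D=D_p=D^{\fs_0}_p$.
Thus $V_{\fs_0\otimes\fl}=V\otimes\fl$. Trivialize $E$, choose a frame of $TM$
inducing $\fs_0$, and orthonormalize it for each metric. This identifies $V$ with
$M\times\mathbf H$ for all $p$ at once. Clifford multiplication $\gamma$ by the
frame vectors is left multiplication by the imaginary units
$\gamma_1,\gamma_2,\gamma_3=\gamma_1\gamma_2$, and $\mathrm{SU}(2)$ acts by right
multiplication. Repeated indices are summed, all inner products are real,
$\|\cdot\|$ is the $L^2$ norm, and $\Delta=d^*d$. Two algebraic facts will be used.
\begin{itemize}
\item For a $1$--form $b$, a function $\eta$, and a spinor $u$ set
\[
  \fa_u(b,\eta)=\gamma(b)u+\eta u,\qquad \fd(b,\eta)=(*db+d\eta,\ d^*b).
\]
If $u\in V$, then $\fa_u\colon T^*M\oplus\R\to V$ is $|u|$ times an isometry. The
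Leibniz rule gives
\begin{equation}\label{Eq_Leibniz}
  D\fa_u(b,\eta)=\fa_u\fd(b,\eta)+\gamma_j(\gamma(b)+\eta)\nabla_ju.
\end{equation}
\item As $B$ varies, $D$ changes by precisely the trace-free symmetric
endomorphisms of $V$, because
$\operatorname{Im}\mathbf H\otimes\operatorname{Im}\mathbf H\cong S^2_0\R^4$. For
$u\neq0$, one such endomorphism taking $u$ to $w$ is
\begin{equation}\label{Eq_Q}
  Q(u,w)=\frac{uw^*+wu^*}{|u|^2}
  -\frac{\inner uw}{3|u|^2}\Big(1+\frac{2uu^*}{|u|^2}\Big).
\end{equation}
\end{itemize}
In estimates, $p$ ranges over a compact subset of $\sP$. Unless stated otherwise,
the constants $C$, those implicit in $\lesssim$ and $O(\cdot)$, and the small
radius $r_0$ depend only on this subset. The \textbf{mean value inequality}
\cite[Theorem 9.20]{GT01} says that if $f\geq0$ and $\Delta f\lesssim r^{-2}f$ on
$B_r(x)$ with $r\leq r_0$, then $f(x)\lesssim r^{-3}\int_{B_r(x)}f$.

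\section{The Seiberg--Witten equation and its real solutions}

A real $1$--form $a$ defines a connection $\nabla^a=\nabla+ia$ on $V\otimes\C$,
with Dirac operator $D_a=D+i\gamma(a)$. For a section $\Psi=u+iv$ of $V\otimes\C$
define the $1$--form $\mu=\mu(\Psi)$ by
\[
  \inner{\mu}{b}=\tfrac12\inner{i\gamma(b)\Psi}{\Psi}=\inner{\gamma(b)u}{v}.
\]
Since $i\gamma(b)$ is symmetric,
\begin{equation}\label{Eq_DMu}
  \nabla_j\mu_k=\inner{i\gamma_k\nabla^a_j\Psi}{\Psi}
  \quad\text{and}\quad
  d^*\mu=-\inner{iD_a\Psi}{\Psi}.
\end{equation}
The \textbf{Seiberg--Witten equation with two spinors} is
\begin{equation}\label{Eq_SW}
  D_a\Psi=0,\qquad *da=\mu(\Psi).
\end{equation}
Gauge transformations $\theta\colon M\to\mathrm U(1)$ act on solutions by
$(\Psi,a)\mapsto(\theta\Psi,a+i\theta^{-1}d\theta)$. By unique continuation, if
$\Psi\neq0$, then $\Psi$ vanishes on no non-empty open set.

\begin{definition}
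A solution is \textbf{real} if $\Psi\in\Gamma(V\otimes\fl)$ for a real line
subbundle $\fl\subset M\times\C$ which is parallel for $d+ia$.
\end{definition}

For a real solution, $da=0$, $\mu(\Psi)=0$, and $D_a$ is the complexification of
$D_p^{\fs_0\otimes\fl}$. Let $\fS$ be the set of spin structures
$\fs_0\otimes\fl$ for which $\fl\otimes\C$ is trivial. Such an $\fl$ embeds in
$M\times\C$, uniquely up to gauge. Its image is parallel for exactly one $a$, and
is preserved only by the gauge transformations $\pm1$. Hence there is a bijection
\begin{equation}\label{Eq_Real}
  \frac{\{\text{real solutions with }\Psi\neq0\}}{\text{gauge}}
  \ \cong\ \coprod_{\fs\in\fS}\frac{\ker D^\fs_p\setminus\{0\}}{\pm1}.
\end{equation}

For any solution of \eqref{Eq_SW} the Weitzenb\"ock formula reads
\begin{equation}\label{Eq_W}
  (\nabla^a)^*\nabla^a\Psi+i\gamma(\mu)\Psi+\mathfrak R\Psi=0,
\end{equation}
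where the endomorphism $\mathfrak R$ is built from the curvatures of $g$ and $B$.
Pairing with $\Psi$ gives
\begin{equation}\label{Eq_Energy}
  \tfrac12\Delta|\Psi|^2+e=O(|\Psi|^2)
  \quad\text{with}\quad e=|\nabla^a\Psi|^2+2|\mu|^2.
\end{equation}
By integration and by the mean value inequality,
\begin{equation}\label{Eq_Basic}
  \int_Me+\sup|\Psi|^2\lesssim\|\Psi\|^2.
\end{equation}

\begin{prop}\label{Prop_Compact}
For fixed $R$, the space of solutions with $\|\Psi\|=R$ and with $p$ in a compact
set is compact modulo gauge.
\end{prop}

\begin{proof}
By \eqref{Eq_Basic}, $\Psi$ and $da$ are uniformly bounded. Put $a$ in Coulomb
gauge with bounded harmonic part. It is then bounded in $W^{1,q}$ for all
$q<\infty$, and elliptic bootstrapping in \eqref{Eq_SW} bounds all derivatives of
$\Psi$ and $a$.
\end{proof}

\section{Solutions of large norm}

\begin{theorem}\label{Thm_Real}
Suppose that $p\in\sP\setminus\sW_b$ admits no singular harmonic $\Z_2$ spinor.
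Then there are a neighborhood $U$ of $p$ and an $R_0>0$ such that every solution
of \eqref{Eq_SW} with parameter in $U$ and $\|\Psi\|\geq R_0$ is real.
\end{theorem}

We deduce this from the following estimate, which is proved in the next section.

\begin{prop}\label{Prop_Estimate}
For $p$ in a compact subset of $\sP$ there is a constant $\kappa\geq1$ such that
all solutions of \eqref{Eq_SW} satisfy
$|\Psi|^{\kappa-1}e^{1/2}\lesssim\|\Psi\|^\kappa$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{Thm_Real}]
Let $(R_n\Psi_n,a_n)$ be solutions for parameters $p_n\to p$, with $\|\Psi_n\|=1$
and $R_n\to\infty$. It suffices to show that a subsequence consists of real
solutions. By Proposition~\ref{Prop_Estimate} and \eqref{Eq_Basic},
\begin{equation}\label{Eq_Bounds}
  |\Psi_n|^{\kappa-1}\big(|\nabla^{a_n}\Psi_n|+R_n|\mu(\Psi_n)|\big)\lesssim1
  \quad\text{and}\quad
  \|\nabla^{a_n}\Psi_n\|+\sup|\Psi_n|\lesssim1.
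\end{equation}
In particular, the functions $|\Psi_n|^\kappa$ are uniformly Lipschitz. Along a
subsequence, $|\Psi_n|$ converges uniformly to a H\"older continuous function $m$
with $\|m\|=1$. Set $Z=m^{-1}(0)$.

\step{1}{Away from $Z$ there is a preferred gauge, unique up to sign.}

Extend the metric of $V$ complex bilinearly to $(\cdot,\cdot)$, and for
$\Psi=u+iv$ set
\[
  q=(\Psi,\Psi)=|u|^2-|v|^2+2i\inner uv.
\]
A gauge transformation $\theta$ multiplies $q$ by $\theta^2$. Since $\fa_u$ is
$|u|$ times an isometry, $|\mu|^2=|u|^2|v|^2-\inner uv^2$, and therefore
$|q|^2=|\Psi|^4-4|\mu|^2$.

Let $K\subset M\setminus Z$ be a closed ball. By \eqref{Eq_Bounds},
$\mu(\Psi_n)\to0$ and $|q_n|\to m^2>0$ uniformly on $K$. For large $n$ there is
thus a gauge over $K$, unique up to sign, in which $q_n>0$. In it $u_n\perp v_n$
and $|v_n|^2\leq|u_n||v_n|=|\mu(\Psi_n)|\to0$. The imaginary part of
$dq+2iaq=2(\Psi,\nabla^a\Psi)$ gives
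$|a_n|q_n\leq|\Psi_n||\nabla^{a_n}\Psi_n|$. So $a_n$, and with it $\nabla u_n$, is
bounded on $K$ independently of $n$. The Dirac equation becomes
\begin{equation}\label{Eq_ReIm}
  D_{p_n}u_n=\gamma(a_n)v_n,\qquad D_{p_n}v_n=-\gamma(a_n)u_n.
\end{equation}

\step{2}{A subsequence converges to a harmonic $\Z_2$ spinor.}

Cover $M\setminus Z$ by the interiors of countably many such balls. By
Arzel\`a--Ascoli, a diagonal subsequence of $u_n$ converges on each ball,
uniformly and weakly in $W^{1,2}$. Each limit has norm $m$. It is harmonic, hence
smooth, by \eqref{Eq_ReIm} and because $|a_n||v_n|\to0$. On overlaps the limits
agree up to locally constant signs. These signs define a Euclidean line bundle
$\fl$ over $M\setminus Z$, and the limits define a harmonic section $\Phi$ of
$V\otimes\fl$ with $|\Phi|=m$. The real part $\nabla u_n-a_n\otimes v_n$ of
$\nabla^{a_n}\Psi_n$ converges weakly to $\nabla\Phi$ on each ball. Hence
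$\nabla\Phi\in L^2(M\setminus Z)$, by \eqref{Eq_Bounds} and lower semicontinuity.

\step{3}{The set $Z$ is empty.}

By hypothesis $\fl$ extends to $M$; set $\fs=\fs_0\otimes\fl$. The sections
$\max(1-\varepsilon/m,0)\,\Phi$ of $V_\fs$ are Lipschitz and compactly supported
in $M\setminus Z$, and their derivatives are bounded by $2|\nabla\Phi|$. Letting
$\varepsilon\to0$ shows that the extension of $\Phi$ by zero lies in $W^{1,2}(M)$,
and that its derivative is the extension of $\nabla\Phi$ by zero. It is therefore
a non-zero element of $\ker D^\fs_p$. As $p\notin\sW_b$, it vanishes nowhere.

\step{4}{For large $n$ the solution is real.}

Finitely many balls now cover $M$, so the bounds of Step 1 are uniform on $M$. We
drop the index $n$; the constant $C$ below does not depend on it. In the preferred
gauges the local forms $a$ patch to a global $1$--form, and $u,v$ are defined up
to a common sign. Since $v\perp u$, we have $v=\gamma(b)u$ for a global $1$--form
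$b$. The second equations of \eqref{Eq_SW} and \eqref{Eq_ReIm}, together with
\eqref{Eq_Leibniz}, give
\[
  *da=R^2|u|^2b\quad\text{and}\quad|{*db}+a|\leq C|b|.
\]
Consequently,
\[
  R^2\int_M|u|^2|b|^2=\int_M\inner{*da}{b}=\int_M\inner{a}{*db}
  \leq\int_M\big(C|a||b|-|a|^2\big)\leq\frac{C^2}{4}\int_M|b|^2.
\]
Since $|u|\to m>0$ uniformly and $R\to\infty$, eventually $b=0$, and then $a=0$.
The real lines of the preferred gauges therefore form a parallel subbundle of
$M\times\C$ which exhibits the solution as real.
\end{proof}

\section{Proof of the pointwise estimate}\label{Sec_Estimate}

Let $(\Psi,a)$ be a solution with $\Psi\neq0$. In this section $\nabla$ stands for
$\nabla^a$, and
\[
  F=da=*\mu,\qquad J_k=\inner{\nabla_k\Psi}{i\Psi},\qquad\hat e=e+|\Psi|^2.
\]
The equation $\gamma_lD_a\Psi=0$ says that
$\varepsilon_{ljk}\gamma_k\nabla_j\Psi=\nabla_l\Psi$. Thus \eqref{Eq_DMu} yields
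\begin{equation}\label{Eq_Maxwell}
  d^*\mu=0\quad\text{and}\quad d^*F=*d\mu=-J.
\end{equation}

\begin{prop}\label{Prop_Bochner}
Wherever $\Psi\neq0$ we have $\Delta\hat e\lesssim\hat e^2/|\Psi|^2$.
\end{prop}

\begin{proof}
Commuting derivatives gives
\[
  \nabla^*\nabla\nabla_k\Psi=\nabla_k\nabla^*\nabla\Psi
  -2iF_{jk}\nabla_j\Psi+i(d^*F)_k\Psi+O(|\Psi|+|\nabla\Psi|).
\]
Pair this with $\nabla_k\Psi$ and use \eqref{Eq_W}, \eqref{Eq_DMu}, and
\eqref{Eq_Maxwell} to obtain
\[
  \tfrac12\Delta|\nabla\Psi|^2\leq-|\nabla\mu|^2-|J|^2+C(1+|\mu|)\hat e.
\]
From \eqref{Eq_DMu}, \eqref{Eq_W}, and $(i\gamma(\mu))^2=|\mu|^2$ we also get
\begin{align*}
  \tfrac12\Delta|\mu|^2\leq\inner{\nabla^*\nabla\mu}{\mu}
  &=\inner{i\gamma(\mu)\nabla^*\nabla\Psi}{\Psi}
   -\inner{i\gamma(\mu)\nabla_j\Psi}{\nabla_j\Psi}\\
  &\leq-|\mu|^2|\Psi|^2+C|\mu|\hat e.
\end{align*}
Together with \eqref{Eq_Energy}, these show that
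$\Delta\hat e\leq-4|\mu|^2|\Psi|^2+C|\mu|\hat e+C\hat e$. Complete the square in
$|\mu|$ and use $\hat e\geq|\Psi|^2$.
\end{proof}

For $y\in M$ and $0<r\leq r_0$ write $B_r=B_r(y)$ and set
\[
  h_y(r)=\frac1{r^2}\int_{\partial B_r}|\Psi|^2,\qquad
  H_y(r)=\frac1r\int_{B_r}e,\qquad N_y=\frac{H_y}{h_y}.
\]
Green's formula for $|\Psi|^2$ and $r^2-d(y,\cdot)^2$, combined with
\eqref{Eq_Energy}, gives $(6-Cr^2)\int_{B_r}|\Psi|^2\leq2r^3h_y(r)$. As $r_0$ is
small,
\begin{equation}\label{Eq_Ball}
  \int_{B_r}|\Psi|^2\leq r^3h_y(r).
\end{equation}
In particular $h_y>0$, so the \textbf{frequency} $N_y$ is defined.

\begin{prop}\label{Prop_Frequency}
We have $r(\log h_y)'=2N_y+O(r^2)$, and $\exp(Cr^2)(1+N_y(r))$ is non-decreasing
for a suitable $C$.
\end{prop}

\begin{proof}
We omit $y$ from the notation. By \eqref{Eq_Energy} and \eqref{Eq_Ball},
\[
  I:=\frac1r\int_{\partial B_r}\inner{\Psi}{\nabla_r\Psi}=H+O(r^2h).
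\]
Since $rh'=2I+O(r^2h)$, the first assertion follows. For the second, consider the
symmetric tensor
\[
  T_{jk}=2\inner{\nabla_j\Psi}{\nabla_k\Psi}-2\mu_j\mu_k-|\nabla\Psi|^2g_{jk}.
\]
Its trace is $-e$, and $T_{rr}\geq2|\nabla_r\Psi|^2-e$. By \eqref{Eq_W},
\eqref{Eq_DMu}, and $d^*\mu=0$,
\[
  \nabla_jT_{jk}=2\mu_j(\nabla_k\mu_j-\nabla_j\mu_k)+2F_{jk}J_j
  +O(|\Psi||\nabla\Psi|).
\]
By \eqref{Eq_Maxwell} the first two terms are $-2\varepsilon_{kjl}\mu_jJ_l$ and
$2\varepsilon_{jkl}J_j\mu_l$, so they cancel. Moreover,
$\int_{B_r}|\Psi||\nabla\Psi|\leq r^2(h+H)$ by \eqref{Eq_Ball}. Apply the
divergence theorem to $T(r\partial_r,\cdot)$, using
$\nabla(r\partial_r)=g+O(r^2)$. The result is
$\int_{\partial B_r}T_{rr}=-H+O(r^2(h+H))$. Hence
\[
  rH'=\int_{\partial B_r}e-H\geq2\int_{\partial B_r}|\nabla_r\Psi|^2-Cr^2(h+H).
\]
By Cauchy--Schwarz the last integral is at least $I^2/h\geq H^2/h-Cr^2H$.
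Therefore $rN'=rH'/h-Nrh'/h\geq-Cr^2(1+N)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{Prop_Estimate}]
Where $\Psi\neq0$ define the length scale $\rho=|\Psi|/\hat e^{1/2}$. We will find
a constant $\alpha\in(0,\frac14]$ with
\begin{equation}\label{Eq_Rho}
  |\Psi|\lesssim\rho^\alpha\|\Psi\|.
\end{equation}
Raising this to the power $\kappa=1/\alpha$ proves the proposition. Fix $x$ with
$\Psi(x)\neq0$ and set $s=\rho(x)$. By \eqref{Eq_Basic} we may assume
$2s\leq r_1$, where $r_1\leq r_0$ is a small constant.

\step{1}{There are $y\in\overline B_s(x)$ and $r\in(0,s]$ with
$N_y(r)\geq2\alpha$.}

Suppose that $\Psi$ has a zero $y\in\overline B_s(x)$. Then $h_y(r)/r\to0$ as
$r\to0$. By the first part of Proposition~\ref{Prop_Frequency}, this is impossible
if $N_y<\frac12$ on $(0,s]$.

Otherwise, let $y$ maximize $(s-d(x,\cdot))/\rho$ over $\overline B_s(x)$, and set
$r=\rho(y)/2$. The maximum is at least $1$, so $2r\leq s-d(x,y)$. On $B_r(y)$ the
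numerator is thus at least half its value at $y$, and therefore $\rho\geq r$. On
this ball it follows that $|d\log|\Psi||\leq1/r$ and, by
Proposition~\ref{Prop_Bochner}, that $\Delta\hat e\lesssim r^{-2}\hat e$. Hence
$|\Psi|\leq3|\Psi(y)|$ there, and the mean value inequality and \eqref{Eq_Ball}
give
\[
  h_y(r)\lesssim|\Psi(y)|^2=4r^2\hat e(y)\lesssim\frac1r\int_{B_r(y)}\hat e
  \leq H_y(r)+r^2h_y(r).
\]
So $N_y(r)\geq1/C-r^2$ with $C$ independent of $r_1$. The claim follows with
$\alpha=\frac14\min(1,1/C)$, once $r_1$ is small.

\step{2}{Proof of \eqref{Eq_Rho}.}

If $r_1$ is small enough, then Proposition~\ref{Prop_Frequency} shows first that
$N_y\geq\alpha$ on $[s,r_1]$, and then that
$h_y(2s)\lesssim s^{2\alpha}h_y(r_1)$. By the mean value inequality for
$|\Psi|^2$, \eqref{Eq_Ball}, and \eqref{Eq_Basic},
\[
  |\Psi(x)|^2\lesssim s^{-3}\int_{B_{2s}(y)}|\Psi|^2\lesssim h_y(2s)
  \lesssim s^{2\alpha}\|\Psi\|^2.\qedhere
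\]
\end{proof}

\section{Coorientation of the walls}\label{Sec_Wall}

Let $K_0,K_1\colon X\to Y$ be isomorphisms of real Hilbert spaces whose difference
is compact. Denote by $\sign(K_1,K_0)\in\{\pm1\}$ the Leray--Schauder degree of
$K_0^{-1}K_1$. It equals $(-1)^\nu$, where $\nu$ is the total algebraic
multiplicity of the negative eigenvalues of $K_0^{-1}K_1$; see
\cite[\S8]{Dei85}. It has the following standard properties.
\begin{enumerate}
\item[(S1)] It is constant in continuous families, multiplicative under direct
sums, and unchanged when both operators are composed with the same isomorphisms.
It satisfies $\sign(K_2,K_0)=\sign(K_2,K_1)\sign(K_1,K_0)$. In finite dimensions
it is the sign of $\det K_0^{-1}K_1$.
\item[(S2)] It is $+1$ if $K_0$ and $K_1$ are complex linear.
\item[(S3)] If $K_0$ and $K_1$ are self-adjoint first order elliptic operators on
$M$ with the same symbol, then it is $(-1)^{\mathrm{SF}}$, with $\mathrm{SF}$ the
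spectral flow from $K_0$ to $K_1$. (Both quantities change sign whenever a simple
eigenvalue crosses zero.)
\end{enumerate}

Let $p\in\sW^\fs_{1,\varnothing}$ and let $\Phi$ span $\ker D^\fs_p$, with
$\|\Phi\|=1$. For parameters near $p$ the Dirac operator has exactly one small
eigenvalue $\lambda$. It is simple, it depends smoothly on the parameter, and its
eigenspinor vanishes nowhere. Thus
$\sW^\fs=\sW^\fs_{1,\varnothing}=\lambda^{-1}(0)$ near $p$. Since $\sW^\fs$ is
closed, it follows that $\sW_b$ is closed. Differentiating the eigenvalue equation
along a path through $p$ gives
\begin{equation}\label{Eq_DotLambda}
  \dot\lambda=\inner{\dot D\Phi}{\Phi}_{L^2}.
\end{equation}
This equals $1$ for $\dot D=Q(\Phi,\Phi)$, so $\sW^\fs_{1,\varnothing}$ is a
hypersurface.

Set $\tilde\fa_\Phi=\fa_{\Phi/|\Phi|}$ and
$\fd_\Phi=\tilde\fa_\Phi^{-1}D^\fs_p\,\tilde\fa_\Phi$. By \eqref{Eq_Leibniz}, the
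self-adjoint operators $\fd_\Phi$ and $\fd$ differ by a term of order zero. Their
kernels have the constant dimensions $1$ and $1+b_1(M)$. Therefore
\[
  \sigma^\fs(p)=\sign(\fd_\Phi+\delta,\ \fd+\delta),\qquad0<\delta\ll1,
\]
is a locally constant function on $\sW^\fs_{1,\varnothing}$.

\begin{definition}
Coorient the closed hypersurface $\sW^\fs\setminus\sW_b$ of $\sP\setminus\sW_b$ by
$\sigma^\fs d\lambda$. The class $\omega$ is the sum over $\fs$ of the dual
classes. On a smooth loop transverse to all the walls,
\begin{equation}\label{Eq_Omega}
  \omega([p_t])=\sum_\fs\ \sum_{t:\,p_t\in\sW^\fs}\sigma^\fs(p_t)\,\sign\dot\lambda(t).
\end{equation}
\end{definition}

\begin{remark}
The sign used in \cite[Sections 4 and 9]{DW21} is defined by spectral flow. By
(S3) it equals $(-1)^{b_1}\sign(\fd_\Phi-\delta,\fd-\delta)$. Replacing $-\delta$
by $\delta$ contributes the factor $(-1)^{1+(1+b_1)}$. That sign is therefore
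$\sigma^\fs$, and the two definitions of $\omega$ agree.
\end{remark}

\section{Counting solutions of fixed norm}\label{Sec_Count}

This section proves Theorem~\ref{Thm_Main}(1). Let $(p_t)$ be a loop in
$\sP\setminus\sW_b$ along which there is no singular harmonic $\Z_2$ spinor. We
must show that $\omega([p_t])=0$.

By compactness, the conclusion of Theorem~\ref{Thm_Real} holds with a single $R_0$
on a neighborhood of the loop in $\sP\setminus\sW_b$, for all of the finitely many
choices of $\fs_0$. After a small homotopy within this neighborhood the loop is
smooth and transverse to the walls. As $\fs_0$ varies, the sets $\fS$ partition
the spin structures. So it suffices to fix $\fs_0$ and show that the terms of
\eqref{Eq_Omega} with $\fs\in\fS$ sum to zero. We call the pairs $(\fs,t)$ which
index these terms \textbf{crossings}.

Since $\sP$ is convex, the loop extends to a smooth family $(p_z)$ over the closed
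unit disc $\mathbb D\subset\R^2$. Fix $\delta>0$ so small that $[-\delta,0)$
contains no eigenvalue of $\fd$ for any $z\in\mathbb D$, and no eigenvalue of
$D^\fs_{p_t}$ for any crossing. Let $X$ and $Y$ be the spaces of $W^{2,2}$ and
$W^{1,2}$ sections of $(V\otimes\C)\oplus T^*M\oplus\R$. We measure signs against
the isomorphisms
\[
  \Lambda_z=(D_{p_z}+i)\oplus(-\fd-\delta)\colon X\to Y.
\]

Let $R\geq R_0$. For $(\Psi,a,\xi)\in X$ with $\Psi\neq0$ and $z\in\mathbb D$ set,
using the parameter $p_z$,
\[
  \mathcal F(\Psi,a,\xi,z)=\Big(D_a\Psi+i\xi\Psi,\ \ \mu(\Psi)-*da-d\xi,\ \
  \tfrac12\big(\|\Psi\|^2-R^2\big)\Big).
\]
This map is equivariant under the $W^{3,2}$ gauge group. The action is free
because $\Psi\neq0$. It has the usual slices (cf.\ \cite[Section 4.2]{DK90}),
consisting of the variations $(\psi,b,\eta)$ with $\inner{i\Psi}{\psi}-d^*b=0$.

At a zero of $\mathcal F$, \eqref{Eq_DMu} gives $\Delta\xi+|\Psi|^2\xi=0$, and so
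$\xi=0$. Thus $\fM=\mathcal F^{-1}(0)/\text{gauge}$ is the space of solutions of
\eqref{Eq_SW} of norm $R$ over $\mathbb D$. It is compact by
Proposition~\ref{Prop_Compact}. Denote its part over $\partial\mathbb D$ by
$\partial\fM$. By Theorem~\ref{Thm_Real} and \eqref{Eq_Real}, $\partial\fM$
consists of exactly one point for each crossing.

The derivative of $\mathcal F$ and the slice condition combine to an operator
$L\colon X\oplus\R^2\to Y\oplus\R$. Its component $X\to Y$ is
\[
  \begin{pmatrix}D_a+i\xi&i\fa_\Psi\\(i\fa_\Psi)^*&-\fd\end{pmatrix},
\]
a compact perturbation of $\Lambda_z$. In particular, $L$ is Fredholm of index
one. Over $\partial\mathbb D$, let $L^\partial$ be the restriction of $L$ to
$X\oplus\R\partial_t$.

\begin{prop}\label{Prop_Sign}
Let $R$ be sufficiently large. At the point of $\partial\fM$ belonging to the
crossing $(\fs,t)$ the operator $L^\partial$ is invertible, and in every gauge
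\[
  \sign(L^\partial,\Lambda_z\oplus1)=-\sigma^\fs(p_t)\,\sign\dot\lambda(t).
\]
\end{prop}

\begin{proof}
By (S1) and (S2) the sign is gauge invariant. Write $D$ for $D^\fs_{p_t}$. The
solution is real, so $V\otimes\C=V_\fs\oplus iV_\fs$, $D_a=D\oplus D$, and
$\Psi=R\Phi$ with $\Phi\in\ker D$ and $\|\Phi\|=1$. By (S2) we may replace the
first summand of $\Lambda_z$ by $D_a+\delta$. The identities $\mu(\Psi)=0$ and
$da=0$ hold for every metric, so the second component of $\mathcal F$ has zero
$t$--derivative. Writing $\psi=u+iv$, we find that $L^\partial=L_1\oplus L_2$,
where
\[
  L_1(u,\tau)=\big(Du+\tau R\dot D\Phi,\ R\inner{\Phi}{u}_{L^2}+c\tau\big)
  \quad\text{and}\quad
  L_2=\begin{pmatrix}D&R\fa_\Phi\\R\fa_\Phi^*&-\fd\end{pmatrix}.
\]
Here $L_2$ acts on $(v,(b,\eta))$, and $c\in\R$ comes from the variation of the
volume form.

With respect to $\Phi^\perp\oplus(\R\Phi\oplus\R)$ the operator $L_1$ is block
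triangular. By \eqref{Eq_DotLambda} its diagonal blocks are $D|_{\Phi^\perp}$ and
$\left(\begin{smallmatrix}0&R\dot\lambda\\R&c\end{smallmatrix}\right)$. The first
is joined to $(D+\delta)|_{\Phi^\perp}$ through isomorphisms, and the second has
determinant $-R^2\dot\lambda$. So $L_1$ is invertible and
$\sign(L_1,(D+\delta)\oplus1)=-\sign\dot\lambda$.

Conjugated by $\tilde\fa_\Phi\oplus1$, the operator $L_2$ takes the form
\[
  K=\begin{pmatrix}\fd_1&Rf\\Rf&-\fd_2\end{pmatrix}
  \quad\text{with}\quad(\fd_1,\fd_2,f)=(\fd_\Phi,\fd,|\Phi|).
\]
Deform this triple linearly to $(\fd+\delta,\fd+\delta,1)$. Throughout, $K$ is
self-adjoint and elliptic, $f$ is positive, $f\fd_1-\fd_2f$ has order zero, and
\[
  \|K(x,y)\|^2\geq R^2\big(\|fx\|^2+\|fy\|^2\big)
  +2R\inner{(f\fd_1-\fd_2f)x}{y}_{L^2}.
\]
For large $R$ the operator $K$ is therefore invertible during the whole
deformation. At its end $K^2=(\fd+\delta)^2+R^2$, so we can go on to decrease $R$
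to $0$ through isomorphisms. We arrive at $(\fd+\delta)\oplus(-\fd-\delta)$. Hence
\[
  \sign\big(L_2,(D+\delta)\oplus(-\fd-\delta)\big)
  =\sign(\fd+\delta,\fd_\Phi+\delta)=\sigma^\fs(p_t).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}(1)]
Fix $R$ as in Proposition~\ref{Prop_Sign}. It remains to see that the signs of the
points of $\partial\fM$ sum to zero. This is the usual cobordism argument
\cite[\S5]{Mil65}, which goes as follows.

Add to $\mathcal F$ the equivariant term $(1-|z|^2)(\Theta\Psi,\zeta,c)$, where
$\pi=(\Theta,\zeta,c)$ consists of a smooth complex linear endomorphism of
$V\otimes\C$, a smooth $1$--form, and a real number. This changes neither
$\partial\fM$ nor $L^\partial$, and it changes $L$ by a compact operator. On
$\partial\fM$ the derivative $d\mathcal F$ is surjective. At any other point of
$\fM$ these perturbations span its cokernel, because the cokernel is represented
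by smooth sections and $\Psi\neq0$ on a dense set.

Since $\fM$ is compact, a finite-dimensional space $\Pi$ of perturbations suffices
at all of its points. Near $\fM\times\{0\}$, the gauge classes of zeros of the
perturbed maps with $\pi\in\Pi$ form a manifold with boundary of dimension
$\dim\Pi+1$. Take a compact neighborhood of $\fM\times\{0\}$ in this manifold. Its
fiber over a small $\pi$ avoids the frontier of the neighborhood. By Sard's
theorem we can choose $\pi$ so that this fiber is a compact $1$--manifold with
boundary $\partial\fM$, along which $L$ is surjective.

Parametrize an arc of this $1$--manifold by $s\in[0,1]$ and lift it to
$X\times\mathbb D$. Its velocity determines a vector $k_s$ spanning $\ker L_s$. The
operators
\[
  \tilde L_s=(L_s,\inner{k_s}{\cdot})\colon X\oplus\R^2\to Y\oplus\R^2
\]
are invertible, so $\sign(\tilde L_s,\Lambda_{z(s)}\oplus1)$ is independent of $s$.
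This sign is unchanged if $\inner{k_s}{\cdot}$ is replaced by any functional which
is positive on $k_s$. Since $L^\partial$ is invertible, the arc is transverse to
$\{|z|=1\}$. We may thus use $-d|z|$ at $s=0$ and $d|z|$ at $s=1$. The basis
$(\partial_t,\partial_{|z|})$ of $\R^2$ has the same orientation at both ends. In
it, $\tilde L_0$ and $\tilde L_1$ become block triangular, with diagonals
$(L_0^\partial,-1)$ and $(L_1^\partial,1)$. The two ends of each arc therefore
have opposite signs.
\end{proof}

\section{Proof of the non-vanishing of $\omega$}\label{Sec_Existence}

The loop in Theorem~\ref{Thm_Main}(2) will encircle a parameter whose harmonic
spinor has a single zero.

Choose the frame of $TM$ to be the frame of coordinates $(y_1,y_2,y_3)$ on a ball
centered at a point $x_\star$. Let $g$ be the metric which makes the frame
orthonormal. If $B$ is the product connection near $x_\star$, then
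$D=\gamma_j\partial_j$ there. Let $\beta\colon M\to[0,1]$ be smooth, supported in
the ball, and equal to $1$ near $x_\star$. For $|s|<1$ define
$\Phi_s\colon M\to\mathbf H$ by
\[
  \Phi_s=(1-\beta+s)+\beta\cdot(2y_1\gamma_1-y_2\gamma_2-y_3\gamma_3).
\]
Near $x_\star$ we have $\gamma_j\partial_j\Phi_s=0$. The only zero of $\Phi_0$ is
$x_\star$, and $\Phi_s$ has no zeros for $s\neq0$. For $s>0$ the map
$\Phi_s/|\Phi_s|\colon M\to S^3$ omits the value $-1$, so it has degree $0$. For
$s<0$ it takes this value only at the regular point $x_\star$, so it has degree
$\pm1$.

\begin{prop}\label{Prop_Star}
There is a connection $B$, equal to the product connection near $x_\star$, such
that for $p=(g,B)$ we have $\ker D_p=\R\Phi_0$, and $\ker D^\fs_p=0$ for all
$\fs\neq\fs_0$.
\end{prop}

\begin{proof}
Consider the connections which are product near $x_\star$ and make $\Phi_0$
harmonic. One is obtained from the product connection by adding
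$Q(\Phi_0,-D\Phi_0)$ to its Dirac operator $D$; see \eqref{Eq_Q}. Among them choose
one which minimizes $\sum_\fs\dim\ker D^\fs_p$.

Suppose that the minimum exceeds $1$. Then for some $\fs=\fs_0\otimes\fl$ there is
a non-zero $\psi\in\ker D^\fs_p$, with $\psi\notin\R\Phi_0$ in case $\fs=\fs_0$. If
$\psi=\Phi_0\otimes f$ on $M\setminus\{x_\star\}$ for a section $f$ of $\fl$, then
$\gamma(df)\Phi_0=0$. This makes $f$ parallel, so $\fl$ is trivial and
$\psi\in\R\Phi_0$, which was excluded. Hence at some $x\neq x_\star$ the spinor
$\psi$ has a non-zero component in the $3$--dimensional space $\Phi_0(x)^\perp$.

There is thus a trace-free symmetric endomorphism $\Theta$, supported near $x$,
with $\Theta\Phi_0=0$ and $\inner{\Theta\psi}{\psi}_{L^2}\neq0$. Add a small
non-zero multiple of $\Theta$ to the Dirac operators. Then $\Phi_0$ stays harmonic
and no kernel grows in dimension. By first order perturbation theory,
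$\dim\ker D^\fs_p$ drops. This contradicts minimality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm_Main}(2)]
Let $D$ be the Dirac operator from Proposition~\ref{Prop_Star}. Let $p_{s,\tau}$ be
the parameter with metric $g$ and Dirac operator
\[
  D_{s,\tau}=D+Q(\Phi_s,-D\Phi_s)+\tau\big(\Phi_0\Phi_0^*-\tfrac14|\Phi_0|^2\big).
\]
This family is smooth because $D\Phi_s$ vanishes near $x_\star$. It satisfies
$D_{0,0}=D$ and $D_{s,0}\Phi_s=0$.

For small $(s,\tau)$ the Dirac operators of all $\fs\neq\fs_0$ are invertible, and
$D_{s,\tau}$ has exactly one small eigenvalue $\lambda(s,\tau)$, which is simple.
We have $\lambda(s,0)=0$, and $\partial_\tau\lambda>0$ by \eqref{Eq_DotLambda}. A
small circle $s^2+\tau^2=\varepsilon^2$ therefore meets the walls only at the two
points $p_\pm=p_{\pm\varepsilon,0}$. The kernels there are spanned by the nowhere
vanishing spinors $\Phi_{\pm\varepsilon}$, so the circle avoids $\sW_b$. The two
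values of $\dot\lambda$ have opposite signs. By \eqref{Eq_Omega} it remains to
show that $\sigma^{\fs_0}(p_+)\sigma^{\fs_0}(p_-)=-1$.

Set $\fa_\pm=\tilde\fa_{\Phi_{\pm\varepsilon}}$. For small $\delta>0$ the
operators $D_{s,0}+\delta$ with $|s|\leq\varepsilon$ are invertible. By (S1),
$\sigma^{\fs_0}(p_\pm)=\sign(\fa_\pm^{-1}(D+\delta)\fa_\pm,\fd+\delta)$, and so
\[
  \sigma^{\fs_0}(p_+)\,\sigma^{\fs_0}(p_-)
  =\sign\big(G^{-1}(D+\delta)G,\ D+\delta\big)
  \quad\text{with}\quad G=\fa_+\fa_-^{-1}.
\]
The automorphism $G$ is right multiplication by the normalization of
$\Phi_{-\varepsilon}^{-1}\Phi_\varepsilon$. It is thus a gauge transformation of
$E$ of degree $\pm1$. By \cite[Section 7]{APS76}, the complex spectral flow from
$D+\delta$ to $G^{-1}(D+\delta)G$ on $S_{\fs_0}\otimes E$ is, up to sign, the index
of the Dirac operator on $S^1\times M$ twisted by the mapping torus of $G$. By the
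index theorem this is $\pm\deg G=\pm1$. Since $S_{\fs_0}\otimes E=V\otimes\C$, the
real spectral flow on $V$ has the same value. By (S3) the product of the two signs
is $-1$.
\end{proof}

\end{document}
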